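\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\dstab}{dstab}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Fc}{\bar F}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Stability indices of polymatroidal ideals]{An elementary proof of the stability bound for powers of polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{13C13, 13A30, 05E40}
\keywords{Polymatroidal ideals, associated primes, depth, analytic spread}

\begin{abstract}
Herzog and Qureshi proved that the associated primes and the depth of the powers of a polymatroidal ideal stabilize at an exponent smaller than its analytic spread. We derive this theorem directly from the exchange property, by a short induction on the number of variables. The same induction shows that both stability indices are at most the number of variables occurring in any one generator.
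\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a proper graded ideal of the polynomial ring $S=K[x_1,\ldots,x_n]$ over a field $K$. By two theorems of Brodmann \cite{Br1,Br2}, the set $\Ass(I^k)$ of associated primes of $S/I^k$ and the number $\depth S/I^k$ are constant for large $k$. The least exponents $k\geq 1$ from which they are constant are denoted by $\astab(I)$ and $\dstab(I)$. Herzog and Qureshi \cite[Theorem 4.1]{HQ} showed that for a polymatroidal ideal both are smaller than the analytic spread $\ell(I)$. The purpose of this note is to give an elementary proof of their theorem.

The proof in \cite{HQ} bounds the depth of the powers from above by constructing Koszul cycles from the linear relation graph of $I$. To see that the bound is the stable value, it relies on the work of Herzog, Rauf and Vladoiu \cite{HRV}. From there it takes the limit depth $n-\ell(I)$, which comes from the normality and the Cohen--Macaulay property of the Rees ring. It also uses persistence and the monotonicity of the depth function, which rest on the theorems that powers of polymatroidal ideals are polymatroidal \cite{CH} and have linear resolutions. The stable primes are identified by one more argument on Rees rings \cite[Corollary 1.6]{HQ}.

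None of these results is needed here. We use the following alternative: either $I$ is a product of two polymatroidal ideals in disjoint sets of variables, or a socle monomial of $S/I^{n-1}$ can be written down. In the first case projective dimensions add. In the second case the projective dimension has reached the largest possible value and stays there. Thus $\pd I^k=\ell(I)-1$ for $k\geq\ell(I)-1$, and this formula, applied to $I$ and to its monomial localizations, gives both bounds. Section~1 contains the one exchange argument that is required, and Section~2 completes the proof.

The pieces have precedents. That monomial localizations are again polymatroidal is shown in \cite{HRV}. The factorization is the classical decomposition of a polymatroid into connected components, see \cite{Fu}. The socle monomial is the one that \cite[Corollary 3.4]{HQ} obtains from Koszul homology; we verify it by a telescoping product. The closest earlier argument we know is that of Koolani, Mafi and Soufivand \cite{KMS}. They factor a matroidal ideal along its linear relation graph and apply a depth formula for products from \cite{HT}, but they take the results of \cite{HQ} and \cite{HRV} as input. The point of this note is that the factorization makes this input unnecessary. Whatever we use about polymatroids is proved below.

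The main result of \cite{KMS} is the bound $\astab(I),\dstab(I)\leq d$ for matroidal ideals of degree $d$. In Section~3, which is not needed for the theorem of Herzog and Qureshi, we obtain a sharper form of this bound for all polymatroidal ideals.

\section{Localizations and factorizations of polymatroidal ideals}

We begin by fixing notation. Let $\mm=(x_1,\ldots,x_n)$, let $G(I)$ be the set of minimal monomial generators of a monomial ideal $I$, and let $\deg_i u$ be the exponent of $x_i$ in a monomial $u$. A nonzero monomial ideal $I$ generated in one degree is \emph{polymatroidal} if it has the \emph{exchange property}:
\begin{quote}
if $u,v\in G(I)$ and $\deg_i u>\deg_i v$, then $x_ju/x_i\in G(I)$ for some $j$ with $\deg_j u<\deg_j v$.
\end{quote}
For the sake of the induction we admit the unit ideal, with $G(S)=\{1\}$.

For $F\subset[n]$ put $\Fc=[n]\setminus F$, $S_F=K[x_i: i\in F]$ and $P_F=(x_i: i\in F)$. Each monomial factors as $u=u_Fu_{\Fc}$ with $u_F\in S_F$ and $u_{\Fc}\in S_{\Fc}$. The \emph{monomial localization} $I_F$ is the ideal of $S_F$ generated by all $u_F$ with $u\in G(I)$. Clearly $(I^k)_F=(I_F)^k$.

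We use four standard facts, see \cite{BH,HH}. All ideals are nonzero monomial ideals, and $\pd J$ is the projective dimension of $J$ as a module.
\begin{enumerate}
\item[(A)] If $J\neq S$, then $\depth S/J=n-1-\pd J$, by the Auslander--Buchsbaum formula. Hence for $n\geq2$ and any $J$, we have $\mm\in\Ass(J)$ if and only if $\pd J=n-1$.
\item[(B)] If $J\subset S_F$ and $L\subset S_{\Fc}$, then their product in $S$ satisfies $\pd JL=\pd J+\pd L$. Indeed, the tensor product over $K$ of their minimal free resolutions is a minimal free resolution of $J\otimes_KL\cong JL$.
\item[(C)] The associated primes of $J$ have the form $P_F$, and $P_F\in\Ass(J)$ if and only if the graded maximal ideal of $S_F$ belongs to $\Ass(J_F)$. This is seen by inverting the variables outside $F$.
\item[(D)] If $J$ is generated in one degree, then $\ell(J)-1$ is the dimension of the affine span of the exponent vectors of $G(J)$; in particular $\ell(J)\leq n$. Indeed, $\ell(J)$ is by definition the dimension of the fiber ring, which here is the toric ring $K[ut: u\in G(J)]$.
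\end{enumerate}

\begin{Definition}
A set $F\subset[n]$ is \emph{closed} for $I$ if $j\in F$ whenever $i\in F$ and both $u$ and $x_ju/x_i$ belong to $G(I)$. We call $I$ \emph{connected} if $\emptyset$ and $[n]$ are its only closed sets.
\end{Definition}

\begin{Lemma}\label{slice}
Let $I$ be polymatroidal and $\emptyset\neq F\subset[n]$.
\begin{enumerate}
\item[(a)] The ideal $I_F$ is polymatroidal, and $\ell(I_F)\leq\ell(I)$.
\item[(b)] If $F\neq[n]$ is closed, then $I=I_FI_{\Fc}$ and $\ell(I)=\ell(I_F)+\ell(I_{\Fc})-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a) choose $u\in G(I)$ with $\deg u_F$ as small as possible. For (b) let $u\in G(I)$ be arbitrary. We claim that in both cases $G(I_F)$ equals
\[
M=\{m\in S_F : mu_{\Fc}\in G(I)\}.
\]
The monomials in $M$ lie in $I_F$ and have the degree of $u_F\in M$. So it suffices to show that each $v\in G(I)$ is divisible by one of them. Choose $m\in M$ with $\gcd(m,v)$ of largest degree, and suppose that $\deg_i m>\deg_i v$ for some $i\in F$. The exchange property for $u'=mu_{\Fc}$ and $v$ gives $j$ with $\deg_j u'<\deg_j v$ and $x_ju'/x_i\in G(I)$. We have $j\in F$: in (a) because $\deg u'_F$ is minimal, and in (b) because $F$ is closed. Then $x_jm/x_i$ belongs to $M$ and has a larger greatest common divisor with $v$. This contradiction proves the claim.

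(a) The elements of $Mu_{\Fc}\subset G(I)$ agree outside $F$, so an exchange between two of them involves only indices in $F$. Hence $M$ inherits the exchange property. The same inclusion and (D) give $\ell(I_F)\leq\ell(I)$.

(b) The claim gives $u_{\Fc}I_F\subset I$ for all $u\in G(I)$, that is, $I_FI_{\Fc}\subset I$. The other inclusion is obvious. By (a) each factor is generated in one degree. So the set of exponent vectors of $G(I)$ is the Cartesian product of those of $G(I_F)$ and $G(I_{\Fc})$, and (D) gives the formula for $\ell(I)$.
\end{proof}

\section{Stability indices and the analytic spread}

This section is devoted to the theorem of Herzog and Qureshi.

\begin{Theorem}\label{main}
Let $I\subset S$ be a polymatroidal ideal which is not principal. Then
\[
\astab(I)<\ell(I)\leq n\qquad\text{and}\qquad\dstab(I)<\ell(I)\leq n.
\]
\end{Theorem}

Principal ideals are tacitly left aside in \cite{HQ} as well. For them $\ell(I)=1$, and the associated primes and the depth are the same for all $k\geq1$.

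We first treat connected ideals.

\begin{Lemma}\label{socle}
Let $n\geq2$, and let $I$ be a connected monomial ideal generated in degree $d$. Then $\ell(I)=n$, and $\mm\in\Ass(I^k)$ for all $k\geq n-1$.
\end{Lemma}

\begin{proof}
No proper nonempty subset of $[n]$ is closed. So we can number the variables one after another in such a way that for each $j=2,\ldots,n$ there are $p(j)<j$ and $u_j\in G(I)$ with
\[
u_j'=x_ju_j/x_{p(j)}\in G(I).
\]
The exponent vectors of the $n-1$ quotients $u_j'/u_j=x_j/x_{p(j)}$ are linearly independent, so $\ell(I)=n$ by (D).

Since $p(2)=1$, the variable $x_1$ divides $u_2$. Put $w=u_2\cdots u_n/x_1$. Given $j\in[n]$, follow the chain $j>p(j)>p(p(j))>\cdots$ down to $1$. In the product $u_2\cdots u_n$ replace $u_h$ by $u_h'$ for each $h\neq1$ in this chain. The quotients $x_h/x_{p(h)}$ telescope to $x_j/x_1$, so the new product is $x_jw$. Hence $\mm w\subset I^{n-1}$.

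For $k\geq n-1$, the monomial $u_2^{k-n+1}w$ therefore lies in $I^k:\mm$. It does not lie in $I^k$, because its degree is $kd-1$. Thus $\mm\in\Ass(I^k)$.
\end{proof}

\begin{Proposition}\label{pd}
If $I$ is polymatroidal, then $\pd I^k=\ell(I)-1$ for all $k\geq\ell(I)-1$.
\end{Proposition}

\begin{proof}
We use induction on $n$. If $n=1$, then $I$ is principal and both sides are zero. Let $n\geq2$. If $I$ is connected, the formula follows from Lemma~\ref{socle} and (A). Otherwise there is a closed set $F\neq\emptyset,[n]$. By Lemma~\ref{slice} we have $I=I_FI_{\Fc}$, where both factors are polymatroidal, lie in fewer variables, and have analytic spread at most $\ell(I)$. So for $k\geq\ell(I)-1$, fact (B) and the induction hypothesis give
\[
\pd I^k=\pd (I_F)^k+\pd (I_{\Fc})^k=(\ell(I_F)-1)+(\ell(I_{\Fc})-1)=\ell(I)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $I$ is not principal, $2\leq\ell(I)\leq n$ by (D). Let $k\geq\ell(I)-1$. Proposition~\ref{pd} and (A) give $\depth S/I^k=n-\ell(I)$, and so $\dstab(I)<\ell(I)$.

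A prime $(x_i)$ is associated to $I^k$ exactly when it contains $I$. Now let $|F|\geq2$. By (C) and (A), we have $P_F\in\Ass(I^k)$ if and only if $\pd (I_F)^k=|F|-1$. By Lemma~\ref{slice}(a), Proposition~\ref{pd} applies to $I_F$ and $k$, so this happens if and only if $\ell(I_F)=|F|$. Neither condition involves $k$, and therefore $\astab(I)<\ell(I)$.
\end{proof}

Note that the limit depth and the stable set of associated primes, which are inputs in \cite{HQ}, come out of the proof.

\section{A bound in terms of a single generator}

In this section we shorten the socle construction by making all exchanges at one generator. Let $\sigma(I)$ be the least number of distinct variables dividing an element of $G(I)$.

\begin{Theorem}\label{support}
Let $I\neq S$ be a polymatroidal ideal generated in degree $d$. Then
\[
\astab(I),\ \dstab(I)\leq\sigma(I)\leq d.
\]
\end{Theorem}

The next lemma takes the place of Lemma~\ref{socle}. Its first step is the polymatroid version of the known fact that the exchanges at one basis detect whether a matroid is connected \cite{Kr}.

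\begin{Lemma}\label{socle2}
Let $n\geq2$, and let $I$ be a connected polymatroidal ideal generated in degree $d$. Then $\mm\in\Ass(I^k)$ for all $k\geq\sigma(I)$.
\end{Lemma}

\begin{proof}
Fix $v\in G(I)$ involving $\sigma(I)$ variables. For each $x_i$ dividing $v$ put $C_i=\{j : x_jv/x_i\in G(I)\}$, so that $i\in C_i$.

Let $F\neq\emptyset,[n]$. We claim that some $C_i$ meets both $F$ and $\Fc$. As $F$ is not closed, $\deg u_F$ is not constant on $G(I)$. After interchanging $F$ and $\Fc$ if necessary, we may assume that $\deg v_F$ is not its least value. Since $I_F$ is generated in one degree by Lemma~\ref{slice}(a), there is $u\in G(I)$ such that $u_F$ properly divides $v_F$. Choose $i\in F$ with $\deg_i v>\deg_i u$. The exchange property gives $j\in C_i$ with $\deg_j v<\deg_j u$, and this forces $j\in\Fc$. The claim follows.

Consider triples $(F,w,r)$, where $w$ is a Laurent monomial of degree $rd-1$ with $x_jw\in I^r$ for all $j\in F$. One such triple is $(\{1\},1/x_1,0)$. As long as $F\neq[n]$, choose $C_i$ as in the claim and $h\in C_i\cap F$, and pass to
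\[
(F\cup C_i,\ w',\ r+1),\qquad\text{where } w'=wx_hv/x_i.
\]
This is again such a triple, since $x_jw'=(x_jw)(x_hv/x_i)$ for $j\in F$, and $x_jw'=(x_hw)(x_jv/x_i)$ for $j\in C_i$. No $C_i$ is used twice, so we arrive at a triple $([n],w,r)$ with $r\leq\sigma(I)$. Here $w\in S$, because $x_1w$ and $x_2w$ lie in $S$. For $k\geq r$, the monomial $v^{k-r}w$ lies in $I^k:\mm$ and has degree $kd-1$. Thus $\mm\in\Ass(I^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
For $v\in G(I)$, the monomial $v_F$ is divisible by an element of $G(I_F)$. Hence $\sigma(I_F)\leq\sigma(I)$ for all $F$. The induction in Proposition~\ref{pd}, with Lemma~\ref{socle2} supplying $\mm\in\Ass(I^k)$ in the connected case, now shows that $\pd I^k=\ell(I)-1$ for all $k\geq\sigma(I)$. In the same range $\pd (I_F)^k=\ell(I_F)-1$ for all $F\neq\emptyset$, and we conclude as in the proof of Theorem~\ref{main}.
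\end{proof}

We close with a known example \cite{HRV}, for which the bounds of both theorems are attained.

\begin{Example}
Let $n\geq2$, and let $I$ be generated by all squarefree monomials of degree $n-1$. Then $I$ is connected, $\ell(I)=n$ and $\sigma(I)=n-1$. Let $w$ be a monomial in $(I^k:\mm)\setminus I^k$. All exponents of the generators of $I^k$ are at most $k$, so all exponents of $w$ are at most $k-1$. Hence $k(n-1)-1\leq\deg w\leq n(k-1)$, which gives $k\geq n-1$. Together with Lemma~\ref{socle} and Theorem~\ref{main}, this shows that $\astab(I)=\dstab(I)=n-1$.
\end{Example}

\end{document}
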